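\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[M\"obius disjointness along Beatty sequences]{Almost Null Spectrum and Logarithmic M\"obius Disjointness along Beatty Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Tan and Xu proved that the M\"obius function is logarithmically orthogonal to the sequences $f(T^nx)$ coming from zero entropy systems with almost countable spectrum. We prove that this remains true when $f(T^nx)$ is multiplied by any number of multiplicative functions of modulus at most one, sampled along Beatty sequences, provided that $1$ is not a rational combination of the slopes. The countable set of eigenvalues may moreover be replaced by a Lebesgue null set. For arbitrary slopes, we show that only eigenvalues in their rational span can cause a correlation. The statement for all zero entropy systems and all irrational slopes is shown to be equivalent to the logarithmic Sarnak conjecture.
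\end{abstract}
\maketitle

\section{Introduction}

By a \emph{topological dynamical system} (TDS) $(X,T)$ we mean a homeomorphism $T$ of a compact metric space $X$. We write $\mu$ and $\lambda$ for the M\"obius and Liouville functions, $\D$ for the closed unit disc, and $e(t)=e^{2\pi it}$. All multiplicative functions take values in $\D$ and are extended by zero to the non-positive integers. Tao \cite{Tao17} formulated the following averaged form of a conjecture of Sarnak \cite{Sar}.

\medskip
\noindent{\bf Logarithmic Sarnak conjecture:} {\em If $(X,T)$ has zero topological entropy, then for all $f\in C(X)$ and $x\in X$,
\begin{equation}\label{eq-LS}
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{\mu(n)f(T^nx)}{n}=0.
\end{equation}}

Frantzikinakis and Host \cite{FH18} proved \eqref{eq-LS} for zero entropy systems with countably many ergodic measures. Huang, Tan and Xu \cite{HTX} replaced this assumption by one on eigenvalues. For an ergodic measure $\eta$, put
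\[
\Spec(\eta)=\{t\in\R: e(t)\text{ is an eigenvalue of }(X,\eta,T)\}.
\]
An invariant measure has \emph{almost countable spectrum} if a single countable set contains $\Spec(\eta)$ for almost all of its ergodic components $\eta$. We say that it has \emph{almost null spectrum} if a single Lebesgue null set does so. A TDS has either property if all its invariant probability measures have it. Theorem 1.1 of \cite{HTX} states that \eqref{eq-LS} holds for every TDS with zero entropy and almost countable spectrum. Related spectral conditions are studied in \cite{ADKL,KLRT}.

We extend that theorem to a class of test sequences which need not be deterministic. Let $k\ge1$, let $g_1,\dots,g_k$ be multiplicative functions, and let $\alpha_j>0$ and $\beta_j\in\R$. Put
\begin{equation}\label{eq-A}
A(t)=\prod_{j=1}^k g_j(\fl{\alpha_jt+\beta_j}),\qquad \Lambda=\Q\alpha_1+\dots+\Q\alpha_k .
\end{equation}
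Given $(X,T)$ and $f\in C(X)$, define a seminorm on sequences $u$ by
\[
\|u\|_H=\sup_{x\in X}\Big|\frac1H\sum_{n=1}^Hu(n)f(T^nx)\Big| .
\]
We call $A$ \emph{locally orthogonal to $f$} if
\begin{equation}\label{eq-loc}
\lim_{H\to\infty}\limsup_{N\to\infty}\frac1{\log N}\sum_{m=1}^N\frac{\|A(m+\cdot)\|_H}{m}=0.
\end{equation}
Averaging over shifts by $1,\dots,H$, one sees that \eqref{eq-loc} implies
\begin{equation}\label{eq-glob}
\lim_{N\to\infty}\ \sup_{x\in X}\Big|\frac1{\log N}\sum_{n=1}^N\frac{A(n)f(T^nx)}{n}\Big|=0.
\end{equation}
Finally, we call $g$ \emph{locally aperiodic} if for every rational $\xi$,
\begin{equation}\label{eq-MRT}
\lim_{H\to\infty}\limsup_{N\to\infty}\frac1{\log N}\sum_{m=1}^N\frac1m\Big|\frac1H\sum_{n=1}^Hg(m+n)e(n\xi)\Big|=0.
\end{equation}
Matom\"aki, Radziwi\l\l\ and Tao \cite[Theorem 1.7]{MRT} proved this for $\mu$, for $\lambda$, and for all strongly aperiodic multiplicative functions. Our main result is the following.

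\begin{thm}\label{thm-A}
Let $(X,T)$ be a TDS with zero entropy and almost null spectrum. Suppose that $g_1$ is locally aperiodic and that $\alpha_1\notin\Q\alpha_2+\dots+\Q\alpha_k$. Then $A$ is locally orthogonal to every $f\in C(X)$.

In particular, if $1\notin\Q\alpha_2+\dots+\Q\alpha_k$, then uniformly in $x\in X$,
\begin{equation}\label{eq-main}
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{\mu(n)}{n}\,f(T^nx)\prod_{j=2}^kg_j(\fl{\alpha_jn+\beta_j})=0 .
\end{equation}
\end{thm}

The functions $g_2,\dots,g_k$ are arbitrary, and their slopes may be dependent or equal. For example, $\mu(n)$ is logarithmically orthogonal to
\[
f(T^nx)\,\lambda(\fl{\sqrt2n})\,\lambda(\fl{\sqrt2n}+1)\,\lambda(\fl{\sqrt3n})\,\lambda(\fl{(\sqrt2+\sqrt3)n}).
\]
The case $k=1$ of \eqref{eq-main} contains \cite[Theorem 1.1]{HTX}. For $k\ge2$, \eqref{eq-main} is not in general an instance of \eqref{eq-LS}. Indeed, Chowla's conjecture predicts that $\lambda(\fl{\alpha n})$ has positive entropy.

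Correlations of the form \eqref{eq-A} have been studied without the dynamical weight. Frantzikinakis \cite[Problem 2]{Fr} asked whether $\prod_j\lambda(\fl{\alpha_jn})$ has logarithmic mean zero when $1,\alpha_1,\dots,\alpha_k$ are rationally independent. The case $k=2$ was settled by Crn\v cevi\'c, Hern\'andez, Rizk, Sereesuchart and Tao \cite{CHRST} for slopes $1,\alpha$, and by Ter\"av\"ainen and Walker \cite{TW} in general. For $k\ge3$, the upper bound $1-c$ with some $c>0$ is obtained in \cite{TW}. The vanishing of these means is the case of Theorem \ref{thm-A} in which $X$ is a point.

If nothing is assumed about the slopes or the functions, then $A$ may be almost periodic with frequencies in $\Lambda$, as happens for Dirichlet characters. The next theorem says that these frequencies are the only obstruction. Consider the condition
\begin{equation}\label{eq-O}
\begin{gathered}
\text{for every ergodic $\eta$, the function $f$ is orthogonal in $L^2(\eta)$}\\
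\text{to all eigenfunctions with eigenvalue in $e(\Lambda)$.}
\end{gathered}
\end{equation}

\begin{thm}\label{thm-B}
Let $(X,T)$ be a TDS with zero entropy and almost null spectrum, and let $g_j,\alpha_j,\beta_j$ be arbitrary. Then $A$ is locally orthogonal to every $f\in C(X)$ satisfying \eqref{eq-O}.
\end{thm}

The closest earlier statement is \cite[Theorem 1.3]{FH21}. There all slopes equal $1$, and the orbit is generic for a zero entropy measure with countably many ergodic components, all totally ergodic.

One expects \eqref{eq-main} to hold for all zero entropy systems and all irrational $\alpha_2,\dots,\alpha_k$. Rational slopes cannot be allowed in general, since $\mu(n)\mu(2n)$ has mean $-4/\pi^2$. We do not prove this expectation, which contains the logarithmic Sarnak conjecture. We do show that it is no harder than that conjecture.

\begin{thm}\label{thm-C}
The following are equivalent.
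\begin{enumerate}
\item The logarithmic Sarnak conjecture holds.
\item Whenever $g_1=\mu$ and $\alpha_1/\alpha_j\notin\Q$ for $2\le j\le k$, the function $A$ is locally orthogonal to every continuous function on every zero entropy TDS.
\end{enumerate}
\end{thm}

We give two applications of Theorem \ref{thm-A}. The first concerns the systems considered in \cite{HTX}.

\begin{cor}\label{cor-1}
Let $A$ be as in Theorem \ref{thm-A}. Then \eqref{eq-loc} and \eqref{eq-glob} hold for every continuous function on each of the following systems:
\begin{enumerate}
\item a compact group extension of a zero entropy TDS with countably many ergodic measures;
\item the time-one map of a continuous suspension flow over such a TDS;
\item a TDS all of whose invariant measures have finite maximal pattern entropy.
\end{enumerate}
\end{cor}

The second uses systems whose spectrum is not almost countable. For $A=\lambda$ it was proved in \cite{KLRT} when $s=1$, and when $C$ is countable.

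\begin{cor}\label{cor-2}
Let $A$ be as in Theorem \ref{thm-A}, let $s\ge1$, and let $C$ be a compact Lebesgue null set of irrational numbers. Then
\[
\lim_{H\to\infty}\limsup_{N\to\infty}\frac1{\log N}\sum_{m=1}^N\frac1m\sup_{P}\Big|\frac1H\sum_{n=1}^HA(m+n)e(P(n))\Big|=0,
\]
where $P$ ranges over the real polynomials of degree $s$ with leading coefficient in $C$.
\end{cor}

Our proof follows the general plan of Frantzikinakis and Host \cite{FH18}: dilate by primes using Tao's entropy decrement argument \cite{Tao16}, and separate the dilated sequence into a nilpotent part and a random part. Two things change for real slopes. First, the entropy decrement is applied to the residues of a whole lattice point $\fl{t\theta}$, where $\theta$ is a basis for the slopes. This produces one free shift for each basis element. Second, $A$ has irrational frequencies, which it may share with $(X,T)$. The disjointness lemmas of \cite{FH18,HTX} require disjoint irrational spectra and so do not apply. We replace them by a relative disjointness theorem for non-ergodic nilrotations (Proposition \ref{prop-join}). The eigenvalues that matter turn out to be non-constant polynomial functions of the ergodic component, and so they avoid any given null set.

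Section \ref{sec-pre} collects the results that we quote. Section \ref{sec-dis} contains the ergodic-theoretic part of the argument and makes no use of multiplicativity. Theorems \ref{thm-A}, \ref{thm-B} and \ref{thm-C} are proved in Section \ref{sec-proof}, and the corollaries in Section \ref{sec-ex}.

\section{Preliminaries}\label{sec-pre}

Integer and fractional parts of vectors are taken coordinatewise. The symbol $\E_{a\in I}$ denotes an average over a finite set, $p$ is always a prime, and $m\sim P$ means $P<m\le2P$. We assume throughout that $|f|\le1$, so that $\|u\|_H\le\E_{n\le H}|u(n)|$.

\subsection{Nilmanifolds}
A \emph{nilsystem} is a translation on a quotient $G/\Gamma$ of a nilpotent Lie group by a cocompact lattice. A \emph{nilsequence} is a sequence $F(a^my)$ with $a\in G$, $y\in G/\Gamma$ and $F$ continuous. An ergodic nilsystem is uniquely ergodic, and every orbit closure in a nilsystem is an ergodic nilsystem. Hence a nilsequence $\psi$ has a \emph{spectral measure} $\varsigma_\psi$ on $\T=\R/\Z$, given by $\int e(h\xi)\,d\varsigma_\psi(\xi)=\lim_N\E_{m\le N}\psi(m+h)\overline{\psi(m)}$.

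In (N1)--(N4), $G$ is connected and simply connected. A closed connected subgroup is \emph{rational} if it meets $\Gamma$ in a cocompact subgroup. A \emph{horizontal character} is a continuous homomorphism $\chi:G\to\R$ with $\chi(\Gamma)\subset\Z$. General references are \cite{CG,HK18}.

\begin{enumerate}
\item[(N1)] Roots exist and are unique in $G$, and normalizers of connected subgroups are connected. For each $q$, the set $\{\gamma^{1/q}\Gamma:\gamma\in\Gamma\}$ is finite. A polynomial on $G$ which vanishes on $\Gamma$ is zero. Intersections and commutators of rational subgroups are rational. If $G'$ is normal and rational, then $G'[G,G]$ is the intersection of the kernels of the horizontal characters vanishing on $G'$.

\item[(N2)] The flow $(b^t)$ on $G/\Gamma$ is uniquely ergodic if $\chi(b)\ne0$ for all horizontal characters $\chi\neq0$. In general, each ergodic measure of this flow is the Haar measure on a closed orbit of a closed connected subgroup containing the flow (see for instance \cite{Ra}).

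\item[(N3)] (Leibman \cite{Le}) Let $\varphi:\Z^n\to G$ be a homomorphism. There are $q_0\in\N$ and a rational subgroup $K$ such that, for every multiple $q$ of $q_0$, the points $\varphi(q\mathbf n)\Gamma$ lie in $K\Gamma/\Gamma$ and equidistribute there as $\mathbf n$ runs through any sequence of boxes with sides tending to infinity.

\item[(N4)] Let $G=G_0=G_1\supset G_2\supset\cdots$ be the lower central series. The sequences $h\mapsto\prod_ja_j^{\binom hj}$ with $a_j\in G_j$ form a connected, simply connected nilpotent Lie group $\mathrm{HP}(G)$ under pointwise multiplication, the Hall--Petresco group. The $\Gamma$-valued ones form a cocompact lattice $\mathrm{HP}(\Gamma)$. The shift $\sigma$, given by $(\sigma x)(h)=x(h+1)$, is a unipotent automorphism preserving this lattice. Being unipotent, it has real powers $\sigma^t$.

\item[(N5)] The suspension under the constant roof $1$ of an ergodic nilsystem $(Y,\eta,T)$ is an ergodic flow $(c^t)$ on some $G'/\Gamma'$, with $G'$ connected, simply connected and nilpotent. Its real eigenvalues form the set $\Spec(\eta)$.
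\end{enumerate}

To see (N5), let $T$ be the translation by $a$, and let $G^\circ$ be the universal cover of the identity component of the group defining $Y$. Conjugation by $a$ gives a unipotent automorphism of $G^\circ$, so we can form $G'=G^\circ\rtimes\R$. By ergodicity $G^\circ\rtimes\Z$ acts transitively on $Y$, and we take for $\Gamma'$ the stabilizer of a point.

By (N5) and Tietze's theorem, finitely many $\D$-valued nilsequences can be written as $F_i(a^m\Gamma)$, with $F_i:G/\Gamma\to\D$ continuous, for a single connected, simply connected $G$ and a single $a\in G$.

\subsection{Host--Kra factors}
Let $(Y,\eta,T)$ be ergodic. We write $\hk{\cdot}_s$ for the Host--Kra seminorms, $\mathcal Z_\infty$ for the join of the Host--Kra factors, and $\mathcal K_{\rm rat}\subset\mathcal Z_\infty$ for the rational Kronecker factor. Let $u\in L^\infty(\eta)$. We use the following results from \cite{HK05,HK09}.

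\begin{enumerate}
\item[(H1)] The factor $\mathcal Z_\infty$ is an inverse limit of ergodic nilsystems. Moreover, $\E(u|\mathcal Z_\infty)=0$ if and only if $\hk u_s=0$ for all $s$.

\item[(H2)] Let $\mathcal C$ denote complex conjugation. The averages of $\int\prod_{\epsilon\in\{0,1\}^s}\mathcal C^{|\epsilon|}u\circ T^{\epsilon\cdot\mathbf h}\,d\eta$ over $\mathbf h$ in boxes with sides tending to infinity converge to $\hk u_s^{2^s}$.

\item[(H3)] If $\E(u|\mathcal Z_\infty)=0$, then for almost every $y$ we have $\E_{n\le N}u(T^ny)\psi(n)\to0$ for all nilsequences $\psi$.
\end{enumerate}

Let $\|\cdot\|_{U^s[-N,N]}$ be the normalized Gowers norm on $[-N,N]$. The integral over $y$ of the $2^s$-th power of this norm of $(u(T^my))_m$ is, up to $o(1)$, an average of the integrals in (H2) against a continuous, compactly supported function of $\mathbf h/N$. Hence
\begin{equation}\label{eq-gowers}
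\E(u|\mathcal Z_\infty)=0\quad\Longrightarrow\quad\lim_{N\to\infty}\int\big\|(u(T^my))_m\big\|_{U^s[-N,N]}\,d\eta(y)=0\ \text{ for all }s.
\end{equation}

\subsection{Averages over primes}
Put $Q_z=\prod_{p\le z}p$. The next lemma is a standard consequence of work of Green, Tao and Ziegler.

\begin{lem}\label{lem-primes}
Let $\Psi_1,\dots,\Psi_R$ be integer linear forms in $(m,w)\in\Z\times\Z^r$ such that any two of $m,\Psi_1,\dots,\Psi_R$ are linearly independent. Let $V\subset[0,1)^r$ be convex. For $v_1,\dots,v_R:\Z\to\D$ put
\[
\phi(m)=m^{-r}\sum_{w\in mV\cap\Z^r}\ \prod_{a=1}^Rv_a(\Psi_a(m,w)).
\]
\begin{enumerate}
\item We have $\displaystyle\lim_{z\to\infty}\limsup_{P\to\infty}\sup_{v_1,\dots,v_R}\big|\E_{p\sim P}\,\phi(p)-\E_{m\sim P,\,(m,Q_z)=1}\,\phi(m)\big|=0$.
\item There are $s$ and $C$ such that, for each $\varepsilon>0$, there is $\delta>0$ for which $|\E_{p\sim P}\phi(p)|\le\varepsilon$ whenever $P\ge1/\delta$ and $\|v_1\|_{U^s[-CP,CP]}\le\delta$.
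\end{enumerate}
\end{lem}

\begin{proof}
The generalized von Neumann theorem \cite[Lemma 4.4 and Proposition 7.1]{GT10} concerns normalized sums, over a convex body, of products of functions of pairwise independent linear forms. If the functions are bounded, or dominated by a pseudorandom measure, then such a sum is small as soon as one function has small Gowers norm of a suitable order.

For $Q=Q_z$ and $b$ coprime to $Q$, let $\vartheta_{Q,b}(m')$ equal $\log(Qm'+b)\prod_{p\le z}(1-1/p)$ when $Qm'+b$ is prime, and $0$ otherwise. If $z\to\infty$ slowly enough, these functions have pseudorandom majorants, and all Gowers norms of $\vartheta_{Q,b}-1$ tend to zero uniformly in $1\le b\le Q$. This is \cite[Proposition 6.4 and Theorem 7.2]{GT10}, made unconditional by \cite{GT12,GTZ}.

For (1), write $m=Qm'+b$ and $w=Qw'+w_0$, and fix the residues $b,w_0$. Then $v_a(\Psi_a(m,w))$ is a bounded function of $\Psi_a(m',w')$. The set $\{m\sim P,\ w\in mV\}$ is convex, and the weight $m^{-r}$ is removed by partial summation. By the two quoted results, $\vartheta_{Q,b}(m')$ may be replaced by $1$. The prime number theorem and a diagonal argument in $z$ now give (1).

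For (2), fix a large $z$ and use (1). Then apply the von Neumann theorem to the average over $m$, regarding $(P/m)^r1_{(m,Q)=1}$ as a bounded function of the form $m$.
\end{proof}

\section{A disjointness result}\label{sec-dis}

The goal of this section is Proposition \ref{prop-erg}, on prime dilates of arbitrary ergodic sequences. We begin with the statement about joinings on which it rests.

\subsection{Joinings with a non-ergodic nilrotation}

\begin{prop}\label{prop-join}
Let $\tilde G=K\rtimes\R^r$ be a connected, simply connected nilpotent Lie group with a cocompact lattice $\tilde\Gamma=\Delta\rtimes q\Z^r$, and let $M=\tilde G/\tilde\Gamma$. Let $\theta\in\R^r$ have rationally independent coordinates. Let $\tau$ be a joining of the translation by $\theta$ on $M$, with Haar measure, and a system $(Y,\nu,T)$ with almost null spectrum. Then for every $\phi\in L^\infty(\nu)$, the function $\E_\tau(\phi\,|\,M)$ is invariant under translation by $q\Z^r$.
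\end{prop}

\begin{proof}
Put $L_0=[K,\R^r]$ and $L=L_0\rtimes\R^r$. Both are rational and normal in $\tilde G$. Since $\R^r$ is central in $\tilde G/L_0$ and $q\Z^r\subset\tilde\Gamma$, the group $q\Z^r$ acts trivially on $\tilde G/L_0\tilde\Gamma$. So it is enough to show that $\tau$ is invariant under $L_0$, acting on the first coordinate.

\emph{Step 1: the eigenvalues on a typical $L$-orbit.}
Let $\Gamma_L=L\cap\tilde\Gamma$. Let $C\ni0$ be a null Borel set containing the spectra of almost all ergodic components of $\nu$. Let $\chi$ be a horizontal character of $L/\Gamma_L$ with $\chi|_{L_0}\ne0$. For $g\in K$ and $v\in\R^r$ we can write
\[
\chi(g^{-1}vg)-\chi(v)=\sum_{a=1}^rv_aP_a(g),
\]
where the $P_a$ are polynomials on $K$ vanishing at the identity. If $g\in\Delta$ and $v\in q\Z^r$, then $g^{-1}vg\in\Gamma_L$. Hence the $P_a$ take rational values on $\Delta$.

Suppose that $\sum_a\theta_aP_a$ is constant, and thus zero. By rational independence, each $P_a$ vanishes on $\Delta$, and so on $K$. Then $\chi$ vanishes on the commutators which generate $L_0$, a contradiction. Therefore $g\mapsto\chi(g^{-1}\theta g)$ is a non-constant polynomial. Such a polynomial is a submersion off a null set, so it pulls null sets back to null sets. There are only countably many $\chi$. Thus for almost every $g\in K$, the element $b=g^{-1}\theta g$ satisfies
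\begin{equation}\label{eq-avoid}
\chi(b)\notin C\quad\text{for every horizontal character $\chi$ of $L/\Gamma_L$ with }\chi|_{L_0}\ne0.
\end{equation}

The $L$-orbits in $M$ are the fibres of the map $M\to\tilde G/L\tilde\Gamma$, and each is invariant under $\theta$. The map $l\Gamma_L\mapsto gl\tilde\Gamma$ identifies $L/\Gamma_L$ with the orbit of $g\tilde\Gamma$. It carries translation by $b$ to translation by $\theta$, and it preserves $L_0$-invariance of measures because $L_0$ is normal.

Pass to the ergodic components of $\tau$. It then suffices to prove the following. \emph{If $b$ satisfies \eqref{eq-avoid}, and $\tau'$ is an ergodic $b\times T$-invariant measure on $L/\Gamma_L\times Y$ whose second marginal $\eta$ has $\Spec(\eta)\subset C$, then $\tau'$ is $L_0$-invariant.}

\emph{Step 2: reduction to nilflows.}
Let $F\in C(L/\Gamma_L)$ and $\phi\in L^\infty(\eta)$. By (H3) and the invariance of $\tau'$, the integral $\int F\otimes\phi\,d\tau'$ does not change when $\phi$ is replaced by $\E(\phi|\mathcal Z_\infty)$. By (H1), we may therefore assume that $(Y,\eta,T)$ is an ergodic nilsystem. Let $(G'/\Gamma',c^t)$ be its suspension, as in (N5), and put
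\[
\hat\tau=\int_0^1(b^t\times c^t)_*\tau'\,dt .
\]
This measure is ergodic for the product flow.

The flow $(b^t)$ on $L/\Gamma_L$ is uniquely ergodic by (N2). Indeed, let $\chi\ne0$ be a horizontal character. If $\chi|_{L_0}\ne0$, then $\chi(b)\ne0$ by \eqref{eq-avoid}. Otherwise $\chi(b)=\chi(\theta)$, which is non-zero by rational independence. So both marginals of $\hat\tau$ are Haar measures. By (N2), $\hat\tau$ is the Haar measure on a closed orbit of a connected group $J\subset L\times G'$. This group contains $(b,c)$, projects onto both $L$ and $G'$, and is conjugate to a rational subgroup $J_0$.

\emph{Step 3: $J$ contains $L_0\times\{1\}$.}
Let $L_1=\{l\in L:(l,1)\in J\}$. This group is normal in $L$, because $J$ projects onto $L$. Hence it is also equal to $\{l:(l,1)\in J_0\}$, and so it is rational.

Let $\chi$ be a horizontal character of $L/\Gamma_L$ vanishing on $L_1$. Since $J/L_1\cong G'$, there is a homomorphism $\chi':G'\to\R$ with $\chi(l)=\chi'(g')$ for all $(l,g')\in J$. The same identity holds on $J_0$. The projection of $J_0\cap(\Gamma_L\times\Gamma')$ is cocompact in $G'$, and so has finite index in $\Gamma'$. Thus $n\chi'$ is a horizontal character for some $n\in\N$. Then $e(n\chi')$ is an eigenfunction of $(c^t)$, and
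\[
n\chi(b)=n\chi'(c)\in\Spec(\eta)\subset C .
\]
By \eqref{eq-avoid}, $\chi$ vanishes on $L_0$. It follows from (N1) that $L_0\subset L_1[L,L]$.

Since $L=L_0\rtimes\R^r$ and $\R^r$ is abelian, $[L,L]=[L_0,L]$. Hence the image $\bar L_0$ of $L_0$ in $\bar L=L/L_1$ satisfies $\bar L_0\subset[\bar L_0,\bar L]$. By nilpotency $\bar L_0$ is trivial. So $L_0\subset L_1$, and $\hat\tau$ is $L_0$-invariant.

Finally, the measures $(b^t\times c^t)_*\tau'$ are the conditional measures of $\hat\tau$ over the height in the suspension, which $L_0$ does not move. So almost all of them are $L_0$-invariant. As $b^t$ normalizes $L_0$, the measure $\tau'$ is $L_0$-invariant as well.
\end{proof}

\subsection{Prime dilates of nilsequences}

\begin{de}\label{de-frame}
A \emph{frame} consists of
\begin{itemize}
\item a vector $\theta\in\R^r$ with rationally independent coordinates;
\item pairwise non-proportional integer linear forms $\ell_1,\dots,\ell_d$ on $\R^r$ with $\ell_i(\theta)>0$;
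\item a partition of $\{1,\dots,k\}$ into classes $I_1,\dots,I_d$, and real numbers $b_1,\dots,b_k$.
\end{itemize}
The frame is \emph{split} if $I_1=\{1\}$, $\ell_1(v)=v_1$, and $\ell_2,\dots,\ell_d$ do not involve $v_1$.
\end{de}

Fix a frame. In this section, condition \eqref{eq-O} is understood with $\Lambda=\Q\theta_1+\dots+\Q\theta_r$. A \emph{site} is a pair $(i,h)\in\{1,\dots,d\}\times\Z$. For $v\in\R^r$ put
\[
E(i,h,v)=\{j\in I_i:\fl{\ell_i(v)+b_j}=h\},
\]
and say that the site is \emph{occupied at $v$} if this set is non-empty. At most $k$ sites are occupied at any $v$.

Let $\psi=(\psi_E)$ be a family of sequences $\Z\to\D$, indexed by the subsets $E$ of the classes, with $\psi_\emptyset=1$. For $m\in\N$ and $w\in\{0,\dots,m-1\}^r$, define
\begin{equation}\label{eq-B}
B^\psi_{m,w}(n)=\prod_{(i,h)}\psi_{E(i,h,\,w/m+n\theta)}\big(mh-\ell_i(w)\big).
\end{equation}
We write $\E_w$ for the average over $w\in\{0,\dots,m-1\}^r$, and $\E_P$ for $\E_{p\sim P}\E_w$ with $m=p$.

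Two observations allow us to use Lemma \ref{lem-primes}. The form $m$ and the forms $mh-\ell_i(w)$ attached to distinct sites are pairwise independent. Also, for fixed $H$, the cube $[0,1)^r$ is a finite union of disjoint convex \emph{cells}, on each of which all the sets $E(i,h,v+n\theta)$ with $1\le n\le H$ are constant in $v$.

\begin{prop}\label{prop-nil}
Let $(X,T)$ have almost null spectrum, and let all the $\psi_E$ be nilsequences. Put
\[
\Theta(\psi)=\limsup_{H\to\infty}\limsup_{P\to\infty}\E_P\|B^\psi_{p,w}\|_H .
\]
If the frame is split, then $\Theta(\psi)^2\le\varsigma_{\psi_{\{1\}}}(\Q/\Z)$. If $f$ satisfies \eqref{eq-O}, then $\Theta(\psi)=0$.
\end{prop}

\begin{proof}
On each cell, $\|B^\psi_{m,w}\|_H$ is a continuous function of finitely many values $\psi_E(mh-\ell_i(w))$. Approximate it by polynomials in these values and their conjugates, and apply Lemma \ref{lem-primes}(1). This gives
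\begin{equation}\label{eq-Q}
\limsup_{P\to\infty}\E_P\|B^\psi_{p,w}\|_H\le\sup_{Q\in\N}\limsup_{P\to\infty}\E_{m\sim P,\,(m,Q)=1}\E_w\|B^\psi_{m,w}\|_H .
\end{equation}

\emph{Step 1: a homogeneous model.}
Write $\psi_E(m)=F_E(a^m\Gamma)$, with $G$ connected and simply connected, $F_E:G/\Gamma\to\D$ continuous, and $F_\emptyset=1$. Put $\mathbf G=\mathrm{HP}(G)^d$ and $\mathbf\Gamma=\mathrm{HP}(\Gamma)^d$. For $v\in\R^r$, let $\sigma_v$ be the automorphism $(\sigma^{\ell_i(v)})_{i\le d}$ of $\mathbf G$. Define a homomorphism $\varphi:\Z\times\Z^r\to\mathbf G$ by
\[
\varphi(m,w)=\big(h\mapsto a^{mh-\ell_i(w)}\big)_{i\le d}.
\]
It satisfies
\begin{equation}\label{eq-shift}
\sigma_u\varphi(m,w)=\varphi(m,w-mu)\qquad(u\in\Z^r).
\end{equation}
A point $\mathbf x\in\mathbf G/\mathbf\Gamma$ has well-defined values $\mathbf x_i(h)\in G/\Gamma$. Put
\[
\Phi(\mathbf x,v)=\prod_{(i,h)}F_{E(i,h,v)}(\mathbf x_i(h)).
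\]
Then
\begin{equation}\label{eq-Phi}
B^\psi_{m,w}(n)=\Phi\big(\varphi(m,w)\mathbf\Gamma,\ w/m+n\theta\big),\qquad
\Phi(\mathbf x,v+u)=\Phi(\sigma_u\mathbf x,v)\quad(u\in\Z^r).
\end{equation}
The function $\Phi$ is continuous except when $v$ lies in a locally finite union of hyperplanes.

Let $q_0$ and $K\subset\mathbf G$ be given by (N3), and let $Y_0=K\mathbf\Gamma/\mathbf\Gamma$. The set $Y(m,w)=\varphi(m,w)Y_0$ is the closure of the orbit of the coset $(m,w)+q_0\Z^{1+r}$. So there are only finitely many such sets. By \eqref{eq-shift}, $\sigma_uY(m,w)=Y(m,w-mu)$ for $u\in\Z^r$. In particular $\sigma_uY_0=Y_0$, so $\sigma_uK=K$. Since $\sigma_v$ depends polynomially on $v$, we get $\sigma_vK=K$ for all $v\in\R^r$.

We claim that there is a multiple $q$ of $q_0$ such that each $Y=Y(m,w)$ is the $K$-orbit of a point fixed by all $\sigma_u$ with $u\in q\Z^r$. Let $c=\varphi(m,w)$. Since $c^{q_0}Y_0=Y_0$, the element $c^{q_0}$ normalizes $K$ and lies in $K\gamma$ for some $\gamma\in\mathbf\Gamma$. By (N1), the normalizer of $K$ contains $c$ and $\gamma^{1/q_0}$. Roots are unique in its quotient by $K$, so $c\in K\gamma^{1/q_0}$. Thus $Y=K\mathbf x_Y$ with $\mathbf x_Y=\gamma^{1/q_0}\mathbf\Gamma$. The points of this form make up a finite set, which is permuted by the $\sigma_u$ with $u\in\Z^r$. The claim follows.

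Let $\Delta_Y$ be the stabilizer of $\mathbf x_Y$ in $K$, and let $\nu_Y$ be the Haar measure on $Y$. The group $K\rtimes_\sigma\R^r$ is nilpotent, because the $\sigma_v$ are commuting unipotent automorphisms. Put
\[
M_Y=(K\rtimes\R^r)/(\Delta_Y\rtimes q\Z^r).
\]
Let the coset of $vg$, with $v\in\R^r$ and $g\in K$, correspond to $(g\mathbf x_Y,v)$. This identifies $M_Y$ with $Y\times\R^r$ modulo the relations $(\mathbf x,v+u)\sim(\sigma_u\mathbf x,v)$, $u\in q\Z^r$. Haar measure becomes the product of $\nu_Y$ and the uniform measure on $[0,q)^r$, and $\R^r$ acts by translating $v$. By \eqref{eq-Phi}, $\Phi$ is a function on $M_Y$. Put
\[
\mathcal I_H(Y)=\int_{M_Y}\big\|(\Phi(\mathbf x,v+n\theta))_n\big\|_H\,d(\mathbf x,v).
\]

Fix $Q$. Let $\nu_Q=\sum_Yc_Y(Q)\nu_Y$ be the average of $\nu_{Y(m,w)}$ over the classes $(m,w)$ modulo $q_0Q$ with $(m,Q)=1$. By (N3), the points $\varphi(m,w)\mathbf\Gamma$ with $(m,Q)=1$ equidistribute for $\nu_Q$ along all boxes with sides tending to infinity. Cutting the range of $(m,w)$ into boxes whose sides are small multiples of $P$, we see that the law of $(\varphi(m,w)\mathbf\Gamma,w/m)$ on the right of \eqref{eq-Q} tends to $\nu_Q\times\mathrm{Leb}_{[0,1)^r}$.

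The measure $\nu_Q$ is invariant under $\sigma_u$ for all $u\in\Z^r$. By \eqref{eq-Phi}, we may therefore replace $[0,1)^r$ by $[0,q)^r$ with its uniform measure. So \eqref{eq-Q} becomes
\begin{equation}\label{eq-mix}
\limsup_{P\to\infty}\E_P\|B^\psi_{p,w}\|_H\le\sup_Q\sum_Yc_Y(Q)\,\mathcal I_H(Y).
\end{equation}

\emph{Step 2: passing to a joining.}
For $z\in M_Y$, choose measurably $x_H(z)\in X$ and $\zeta_H(z)$ in the unit circle $\mathbb S$ so that
\[
\operatorname{Re}\,\E_{n\le H}\,\zeta_H(z)\,\Phi(\theta^nz)f(T^nx_H(z))\ge\|(\Phi(\theta^nz))_n\|_H-1/H,
\]
where $\theta^nz$ is the translate of $z$ by $n\theta$. Consider the law of $(\theta^nz,T^nx_H(z),\zeta_H(z))$, with $z$ and $n\le H$ uniformly distributed. Let $\tau$ be a weak limit of these laws along a sequence of $H$ realizing $\limsup_H\mathcal I_H(Y)$.

Then $\tau$ is a joining of $M_Y$ with an invariant measure of $(X\times\mathbb S,T\times\mathrm{id})$. The latter has almost null spectrum, since its ergodic components are those of its $X$-marginal times point masses. As $\Phi$ is continuous almost everywhere,
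\[
\limsup_{H\to\infty}\mathcal I_H(Y)\le\Big|\int\Phi(z)\,\zeta f(x)\,d\tau\Big|=\Big|\int\Phi_Y(z)\,\zeta f(x)\,d\tau\Big| .
\]
Here $\Phi_Y$ is the orthogonal projection of $\Phi$ onto the $q\Z^r$-invariant functions in $L^2(M_Y)$, and the equality is Proposition \ref{prop-join}.

The compact group $\R^r/q\Z^r$ acts on these functions. Hence $\Phi_Y$ is a sum of eigenfunctions of the translation by $\theta$, with eigenvalues in $e(\Lambda)$. If \eqref{eq-O} holds, then by ergodic decomposition the spectral measure of $\zeta f$ has no atom in $e(\Lambda)$. So the last integral is zero. There are finitely many $Y$, and \eqref{eq-mix} gives $\Theta(\psi)=0$.

\emph{Step 3: the split case.}
Without \eqref{eq-O}, Step 2 and \eqref{eq-mix} still give
\[
\Theta(\psi)^2\le\sup_Q\sum_Yc_Y(Q)\|\Phi_Y\|_{L^2(M_Y)}^2 .
\]
Let $e_1=(1,0,\dots,0)$ and $R\in\N$. The function $\E_{l\le R}\Phi(\mathbf x,v+lqe_1)$ has the same projection $\Phi_Y$ as $\Phi$. If the frame is split, only the factor with $i=1$ depends on $l$. Using the invariance of $\nu_Q$ under $\sigma_{e_1}$, we obtain
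\[
\sum_Yc_Y(Q)\|\Phi_Y\|_{L^2(M_Y)}^2\le\int\big|\E_{l\le R}F_{\{1\}}(\mathbf x_1(lq))\big|^2\,d\nu_Q(\mathbf x).
\]
Equidistribution for $\nu_Q$ holds along all boxes, so we may compute this integral by averaging first over $w$ and then over $m$. It equals
\[
\lim_{P\to\infty}\E_{m\le P,\,(m,Q)=1}\int\big|\E_{l\le R}\,e(lqm\xi)\big|^2\,d\varsigma_{\psi_{\{1\}}}(\xi).
\]
For irrational $\xi$, the mean of the integrand over $m$ is $1/R$. So the limit is at most $\varsigma_{\psi_{\{1\}}}(\Q/\Z)+1/R$. Letting $R\to\infty$ finishes the proof.
\end{proof}

\subsection{Prime dilates of ergodic sequences}

Let $\Omega$ be the space of $k$-tuples $\omega=(\omega_1,\dots,\omega_k)$ of sequences $\Z\to\D$. Put $\omega^{(i)}=(\omega_j)_{j\in I_i}$. This is a point of $\Omega_i=(\D^{I_i})^\Z$, on which the shift $S$ acts. For $E\subset I_i$, put $u_E(\omega^{(i)})=\prod_{j\in E}\omega_j(0)$. We write $B^\omega$ for \eqref{eq-B} with $\psi_E(m)=u_E(S^m\omega^{(i)})$. If $i(j)$ denotes the index of the class containing $j$, then
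\begin{equation}\label{eq-Bomega}
B^\omega_{p,w}(n)=\prod_{j=1}^k\omega_j\big(p\fl{\ell_{i(j)}(w/p+n\theta)+b_j}-\ell_{i(j)}(w)\big).
\end{equation}

\begin{prop}\label{prop-erg}
Let $(X,T)$ have zero entropy. Let $\rho$ be a probability measure on $\Omega$ under which the law of each $\omega^{(i)}$ is at most $C_0\eta_i$, where $C_0$ is a constant and $\eta_i$ is an ergodic measure of $(\Omega_i,S)$. Then
\[
\lim_{H\to\infty}\limsup_{P\to\infty}\int\E_P\|B^\omega_{p,w}\|_H\,d\rho(\omega)=0
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $(X,T)$ has almost null spectrum, the frame is split, and $\E_{\eta_1}(u_{\{1\}}|\mathcal K_{\rm rat})=0$;
\item[(b)] $(X,T)$ has almost null spectrum and $f$ satisfies \eqref{eq-O};
\item[(c)] $I_1=\{1\}$ and $\E_{\eta_1}(u_{\{1\}}|\mathcal Z_\infty)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $E\subset I_i$, let $u'_E=\E_{\eta_i}(u_E|\mathcal Z_\infty)$, chosen with values in $\D$. Write $B=B^\omega_{p,w}$, and define $B'$ in the same way from the functions $u'_E$. We first show that
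\begin{equation}\label{eq-noise}
\lim_{H\to\infty}\limsup_{P\to\infty}\int\E_P\|B-B'\|_H\,d\rho=0.
\end{equation}

Since $\ell_i(\theta)>0$, there is $D\in\N$, depending only on the frame, such that no site is occupied at both $v+n\theta$ and $v+n'\theta$ when $|n-n'|\ge D$. Fix $H$ and $c\in\D^H$, and put
\[
\xi_n=\tfrac12\operatorname{Re}\big(c_n(B(n)-B'(n))\big)\in[-1,1].
\]
Let $\mathcal N\subset\{1,\dots,H\}$ be a non-empty set contained in one residue class modulo $D$. On a given cell, expand $\prod_{n\in\mathcal N}\xi_n$, writing $B(n)-B'(n)$ as a telescoping sum for one $n\in\mathcal N$. Different $n$ use different sites. So each term is a product over distinct sites in which one site carries a sequence $(u_E-u'_E)(S^m\omega^{(i)})$ or its conjugate. By \eqref{eq-gowers} and Lemma \ref{lem-primes}(2),
\begin{equation}\label{eq-mult}
\lim_{P\to\infty}\int\E_P\prod_{n\in\mathcal N}\xi_n\,d\rho=0 .
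\end{equation}

We now use Azuma's argument \cite{Az}. Let $\delta>0$, and let $\mathcal N$ be a whole residue class in $\{1,\dots,H\}$. From $e^{\delta\xi_n}\le\cosh\delta+\xi_n\sinh\delta$ and \eqref{eq-mult} we get
\[
\limsup_{P\to\infty}\int\E_P\exp\Big(\delta\sum_{n\in\mathcal N}\xi_n\Big)\,d\rho\le(\cosh\delta)^H\le e^{\delta^2H/2}.
\]
By Markov's inequality, the event $\sum_{n\le H}\xi_n>D\delta H$ therefore has probability at most $De^{-\delta^2H/2}+o(1)$ as $P\to\infty$.

Since $(X,T)$ has zero entropy, the vectors $(\zeta f(T^nx))_{n\le H}$ with $|\zeta|=1$ and $x\in X$ have a $\delta$-net of size $e^{o(H)}$ in the supremum norm. A union bound over $c$ in this net shows that the upper limit in \eqref{eq-noise} is at most $(2D+2)\delta$. This proves \eqref{eq-noise}. In case (c) we have $B'=0$, so that case is done.

For (a) and (b), let $\delta>0$ again. By (H1), there are factor maps $\pi_i$ from $(\Omega_i,\eta_i,S)$ to ergodic nilsystems, and continuous $\D$-valued functions $F_E$ on these, with
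\[
\|u'_E-F_E\circ\pi_i\|_{L^2(\eta_i)}\le\delta\qquad(\emptyset\ne E\subset I_i).
\]
For $\rho$-almost every $\omega$, the sequences $\psi^\omega_E(m)=F_E(\pi_iS^m\omega^{(i)})$ are nilsequences. For all $p,w,n$ we have $\int|B'(n)-B^{\psi^\omega}_{p,w}(n)|\,d\rho\le kC_0\delta$. By \eqref{eq-noise} and Fatou's lemma, the upper limit in the proposition is at most
\[
kC_0\delta+\int\Theta(\psi^\omega)\,d\rho(\omega).
\]
In case (b), the integral vanishes by Proposition \ref{prop-nil}. In case (a), unique ergodicity shows that $\psi^\omega_{\{1\}}$ has the same spectral measure as $F_{\{1\}}\circ\pi_1$. Since $u'_{\{1\}}$ is orthogonal to $\mathcal K_{\rm rat}$, this measure gives mass at most $\delta^2$ to $\Q/\Z$. So the integral is at most $\delta$, by Proposition \ref{prop-nil}. Let $\delta\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm-A}, \ref{thm-B} and \ref{thm-C}}\label{sec-proof}

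In Theorem \ref{thm-C}, (2) implies (1) by taking $k=1$, $\alpha_1=1$ and $\beta_1=0$. We prove the converse together with Theorems \ref{thm-A} and \ref{thm-B}. The three arguments differ only in the last step.

\subsection{Reductions}
Put
\[
\mathcal J_H(N)=\frac1{\log N}\int_1^N\|A(t+\cdot)\|_H\,\frac{dt}t .
\]
It is enough to prove
\begin{equation}\label{eq-cont}
\lim_{H\to\infty}\limsup_{N\to\infty}\mathcal J_H(N)=0.
\end{equation}
Indeed, for $0<\delta<1$, let $Z_\delta$ be the set of integers $m$ such that $\{\alpha_jm+\beta_j\}\ge1-\alpha_j\delta$ for some $j$. Its upper density tends to $0$ with $\delta$. This is by equidistribution for irrational $\alpha_j$, and by periodicity for rational $\alpha_j$. If $m\notin Z_\delta$, then $A$ is constant on $[m,m+\delta]$. Hence
\[
\|A(m+\cdot)\|_H\le\frac1\delta\int_m^{m+1}\|A(t+\cdot)\|_H\,dt+\frac2H\,\#\big(Z_\delta\cap(m,m+H]\big),
\]
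and \eqref{eq-loc} follows from \eqref{eq-cont}.

Call a set of primes \emph{thin} if the sum of its reciprocals converges. Suppose that $\sum_p(1-|g_j(p)|)/p=\infty$ for some $j$. Then
\[
\sum_{n\le N}\frac{|g_j(n)|}n\ll\prod_{p\le N}\Big(1+\frac{|g_j(p)|}p\Big)=o(\log N),
\]
and \eqref{eq-cont} is trivial. So we may assume that $c_p=\prod_jg_j(p)$ satisfies $|c_p|\ge1/2$ outside a thin set.

Next we construct a frame. Split $\{1,\dots,k\}$ into classes $I_1\ni1,I_2,\dots,I_d$, putting two indices in the same class when their slopes have rational ratio. Choose $\gamma_i>0$ and $q_j\in\N$ with $\alpha_j=\gamma_{i(j)}/q_j$, taking $q_j=1$ if $j$ is alone in its class. Define $\tilde g_j(m)=g_j(m/q_j)$ if $q_j\mid m$, and $\tilde g_j(m)=0$ otherwise. Then
\[
g_j(\fl{\alpha_jt+\beta_j})=\sum_{h=0}^{q_j-1}\tilde g_j\big(\fl{\gamma_{i(j)}t+q_j\beta_j-h}\big),
\]
and
\begin{equation}\label{eq-dil}
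\tilde g_j(pm)=g_j(p)\tilde g_j(m)\qquad\text{if }p\nmid q_jm.
\end{equation}
By the triangle inequality, it suffices to prove \eqref{eq-cont} for
\[
A(t)=\prod_{j=1}^k\tilde g_j(\fl{\gamma_{i(j)}t+b_j}),
\]
with arbitrary real $b_j$. From now on $A$ denotes this function.

Let $\theta_1,\dots,\theta_r$ be a basis of the free abelian group $\Z\gamma_1+\dots+\Z\gamma_d$, and write $\gamma_i=\ell_i(\theta)$. The ratios $\gamma_i/\gamma_{i'}$ are irrational for $i\neq i'$, so this defines a frame. The rational span of the $\theta_a$ is $\Lambda$. Under the hypothesis of Theorem \ref{thm-A} or of Theorem \ref{thm-C}(2), we have $I_1=\{1\}$ and $\tilde g_1=g_1$. In Theorem \ref{thm-A} we take $\theta_1=\gamma_1$ and let $\theta_2,\dots,\theta_r$ be a basis of $\sum_{i\ge2}\Z\gamma_i$. The frame is then split.

\subsection{The limit system}
Suppose that \eqref{eq-cont} fails. Then there are $\varepsilon>0$, $H_l\to\infty$ and $N_l\ge\exp(H_l^2)$ with $\mathcal J_{H_l}(N_l)\ge\varepsilon$. Cutting $\{1,\dots,H_l\}$ into blocks of length $H$ gives
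\[
\mathcal J_{H_l}(N)\le\mathcal J_H(N)+H/H_l+O(H_l/\log N).
\]
Hence
\begin{equation}\label{eq-lower}
\liminf_{l\to\infty}\mathcal J_H(N_l)\ge\varepsilon\qquad\text{for every }H.
\end{equation}

For real $t$, define
\[
\omega_j^t(m)=\tilde g_j\big(\ell_{i(j)}(\fl{t\theta})+m\big),\qquad y^t=\{t\theta\},\qquad w_p^t=\fl{t\theta}\bmod p\ \in\{0,\dots,p-1\}^r .
\]
The points $(\omega^t,y^t,(w_p^t)_p)$ form an orbit of the flow
\[
\mathcal R_s\big(\omega,y,(w_p)_p\big)=\Big(\big(S^{\ell_i(u)}\omega^{(i)}\big)_i,\ \{y+s\theta\},\ (w_p+u\bmod p)_p\Big),\qquad u=\fl{y+s\theta}.
\]
Give $t\in[1,N_l]$ the law $dt/(t\log N_l)$. After passing to a subsequence, the laws of these points converge weakly to a measure $\rho$ on $\Omega\times[0,1]^r\times\prod_p\{0,\dots,p-1\}^r$.

For every $Q$, the line $t\theta$ is equidistributed in $(\R/Q\Z)^r$. So under $\rho$, the variables $y,w_2,w_3,w_5,\dots$ are independent and uniformly distributed. In particular, each $\mathcal R_s$ is continuous $\rho$-almost everywhere, and therefore preserves $\rho$.

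Fix $H$. For a prime $p$, let $\Xi_p(\omega,y,w)\in[0,1]$ be the seminorm $\|\cdot\|_H$ of the sequence
\begin{equation}\label{eq-Xi}
n\mapsto\prod_{j=1}^k\omega_j\Big(p\Big\lfloor\ell_{i(j)}\Big(\frac{w+y}p+n\theta\Big)+b_j\Big\rfloor-\ell_{i(j)}(w)\Big).
\end{equation}

\begin{lem}\label{lem-dil}
If $p\nmid q_1\cdots q_k$, then $\int\Xi_p(\omega,y,w_p)\,d\rho\ge|c_p|\varepsilon-2k/p$.
\end{lem}

\begin{proof}
Let $s=pt$. Then $\fl{s\theta}=p\fl{t\theta}+w_p^s$ and $\{t\theta\}=(w_p^s+y^s)/p$. So at $(\omega^s,y^s,w_p^s)$, the sequence \eqref{eq-Xi} is
\[
n\mapsto\prod_{j=1}^k\tilde g_j\big(p\fl{\gamma_{i(j)}(t+n)+b_j}\big).
\]
By \eqref{eq-dil}, its $n$-th term equals $c_pA(t+n)$ unless $p$ divides one of the $k$ integer parts. For each $n$, this happens on a set of $t$ of upper density at most $k/p$. The substitution $s=pt$ does not change the limit of a logarithmic average, and $\Xi_p$ is continuous $\rho$-almost everywhere. So the lemma follows from \eqref{eq-lower}.
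\end{proof}

The next lemma is the entropy decrement argument of \cite{Tao16}, applied to the vectors $w_p$.

\begin{lem}\label{lem-ent}
For every $\delta>0$, the set of primes $p$ with
\[
\Big|\int\Xi_p(\omega,y,w_p)\,d\rho-\int\E_w\,\Xi_p(\omega,y,w)\,d\rho\Big|>\delta
\]
is thin.
\end{lem}

\begin{proof}
Round all values $\omega_j(m)$ to a finite $\delta/(4k)$-net in $\D$. This changes $\Xi_p$ by at most $\delta/4$. Let $\mathcal P$ be the finite partition which records the rounded values for $|m|\le C_1$, where $C_1$ bounds all the numbers $|\ell_i(\fl{y+\theta})|$. Put
\[
\mathcal P_a=\bigvee_{-C_22^a\le n<C_22^a}\mathcal R_n^{-1}\mathcal P,\qquad\mathcal Y_a=\sigma\big(y,\ (w_p)_{p\le2^a}\big).
\]
We have $\ell_i(\fl{y+n\theta})=\gamma_in+O(1)$, and \eqref{eq-Xi} involves only coordinates of size $O_H(p)$. So if the integer $C_2$ is large enough, then $\mathcal P_a$ and $y$ determine all rounded values that can occur in $\Xi_p$ for $p\le2^a$.

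Write $\mathbf H$ for entropy and $\mathbf I$ for mutual information under $\rho$. The $\sigma$-algebra $\mathcal Y_a$ is $\mathcal R_1$-invariant, and $\mathcal P_{a+1}$ is the join of two translates of $\mathcal P_a$. So the numbers $h_a=2^{-a}\mathbf H(\mathcal P_a|\mathcal Y_{a-1})$ satisfy
\[
h_{a+1}\le2^{-a}\mathbf H(\mathcal P_a|\mathcal Y_a)=h_a-2^{-a}\,\mathbf I\big(\mathcal P_a;(w_p)_{p\sim2^{a-1}}\,\big|\,\mathcal Y_{a-1}\big).
\]
Since $y$ and the $w_p$ are independent, the last mutual information is at least
\[
\sum_{p\sim2^{a-1}}\big(\mathbf H(w_p)-\mathbf H(w_p|\mathcal P_a,y)\big)=\sum_{p\sim2^{a-1}}\mathbf I\big(w_p;(\mathcal P_a,y)\big).
\]
As $h_a\ge0$, summing over $a$ gives
\[
\sum_{a\ge1}2^{-a}\sum_{p\sim2^{a-1}}\mathbf I\big(w_p;(\mathcal P_a,y)\big)\le h_1<\infty .
\]
Suppose that $p\sim2^{a-1}$ satisfies the inequality in the lemma. Then the joint law of $w_p$ and $(\mathcal P_a,y)$ is at total variation distance at least $\delta/2$ from the product of its marginals. By Pinsker's inequality, their mutual information is at least $\delta^2/2$. Hence these primes form a thin set.
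\end{proof}

\subsection{Conclusion of the proof}
For every $y$, the sequences \eqref{eq-Xi} and \eqref{eq-Bomega} agree on $\{1,\dots,H\}$ for all but a proportion $O_H(1/p)$ of the vectors $w$. By Lemmas \ref{lem-dil} and \ref{lem-ent}, we therefore have $\int\E_w\|B^\omega_{p,w}\|_H\,d\rho\ge\varepsilon/4$ for all $p$ outside a thin set.

Since $\sum_{p\sim2^a}1/p\asymp1/a$, the proportion of the primes $p\sim2^a$ lying in a thin set has lower limit zero. Thus
\begin{equation}\label{eq-contra}
\limsup_{P\to\infty}\int\E_P\|B^\omega_{p,w}\|_H\,d\rho\ge\varepsilon/4\qquad\text{for every }H.
\end{equation}

Decompose $\rho$ into ergodic components $\rho'$ for the flow $\mathcal R$. For each $i$, the map
\[
(\omega,y,(w_p)_p)\mapsto\big(S^{\fl{\ell_i(y)}}\omega^{(i)},\ \{\ell_i(y)\}\big)
\]
intertwines $\mathcal R_s$ with the time-$\gamma_is$ map of the suspension flow over $(\Omega_i,S)$. So it sends $\rho'$ to $\eta_i\times\mathrm{Leb}$ for some ergodic $\eta_i$. Since $\fl{\ell_i(y)}$ takes boundedly many values, the law of $\omega^{(i)}$ under $\rho'$ is at most a constant times $\eta_i$.

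When $I_1=\{1\}$, the average $\bar\eta$ of the measures $\eta_1$ over all components is the limit law of $S^{\fl{\gamma_1t}}g_1$. That is,
\[
\bar\eta=\lim_{l\to\infty}\frac1{\log N_l}\sum_{m\le N_l}\frac{\delta_{S^mg_1}}m .
\]
We check that Proposition \ref{prop-erg} applies to almost every $\rho'$.

\emph{In Theorem \ref{thm-A}}, condition \eqref{eq-MRT} shows that the spectral measure of $u_{\{1\}}$ under $\bar\eta$ has no rational atom. The same then holds under almost every $\eta_1$. The frame is split, so we are in case (a).

\emph{In Theorem \ref{thm-B}}, we are in case (b).

\emph{In Theorem \ref{thm-C}}, assume (1). By a theorem of Tao \cite{Tao17} (see also \cite{FKL}), the logarithmic Sarnak conjecture implies the logarithmic Chowla conjecture. In particular, $\mu(n+h_1)\cdots\mu(n+h_R)$ has logarithmic mean zero for all distinct $h_1,\dots,h_R$. Hence $\int\prod_{\epsilon\in\{0,1\}^s}\omega_1(\epsilon\cdot\mathbf h)\,d\bar\eta=0$ for a set of $\mathbf h\in\N^s$ of density one. By (H2) and dominated convergence, $\hk{u_{\{1\}}}_s=0$ for all $s$ under almost every $\eta_1$. By (H1), we are in case (c).

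In all three situations, Proposition \ref{prop-erg} and Fatou's lemma show that the left side of \eqref{eq-contra} tends to zero as $H\to\infty$. This contradiction proves \eqref{eq-cont}, and with it Theorems \ref{thm-A}, \ref{thm-B} and \ref{thm-C}.\qed

\section{Examples of systems with almost null spectrum}\label{sec-ex}

\subsection{Systems with almost countable spectrum}
It is proved in \cite[Section 5]{HTX} that the three classes in Corollary \ref{cor-1} have zero entropy and almost countable spectrum. Countable sets are null, so Corollary \ref{cor-1} follows from Theorem \ref{thm-A}.

For instance, let $T(x,y)=(x+\alpha,y+\phi(x))$ on $\T^2$, with $\alpha$ irrational and $\phi$ continuous. Then $\mu(n)\mu(\fl{\alpha n})$ is locally orthogonal to every $f\in C(\T^2)$. In this example the frequency $\alpha>0$ of the Beatty sequence is also an eigenvalue of the system.

\subsection{Polynomial phases}
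\begin{proof}[Proof of Corollary \ref{cor-2}]
Let $C'$ be the image of $s!\,C$ in $\T$. It is a compact null set with no rational point. On $X=C'\times\T^s$, define
\[
T(x_0,x_1,\dots,x_s)=(x_0,\ x_1+x_0,\ \dots,\ x_s+x_{s-1}).
\]
This is a subsystem of a unipotent toral automorphism, so it has zero entropy. Each ergodic measure lives on a fibre on which $x_0$ is constant. Since $x_0$ is irrational, that fibre is uniquely ergodic, and its spectrum is $\Z x_0+\Z$. All these spectra lie in the null set $\bigcup_{n\in\Z}(nC+\Z)$. Hence $(X,T)$ has almost null spectrum.

For $f(x)=e(x_s)$ we have
\[
f(T^nx)=e\Big(\sum_{j=0}^s\binom njx_{s-j}\Big).
\]
As $x$ ranges over $X$, these sequences include $e(P(n))$ for every real polynomial $P$ of degree $s$ with leading coefficient in $C$. So the corollary follows from \eqref{eq-loc}.
\end{proof}

If $C$ is uncountable, then $C'$ carries a non-atomic probability measure. Its product with Haar measure on $\T^s$ is invariant and does not have almost countable spectrum. Thus the class of systems in Theorem \ref{thm-A} is strictly larger than the class in \cite[Theorem 1.1]{HTX}.

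\end{document}
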